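\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[unicode]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

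\title[Symmetric powers of CM forms via Lagrange interpolation]{Admissible $p$-adic $L$-functions for symmetric powers of CM modular forms via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform with complex multiplication by $K$, and let $p$ be an odd prime that is inert in $K$ and prime to the level. Harron and Lei proved that every symmetric power of $f$ has admissible $p$-adic $L$-functions, as conjectured by Dabrowski and Panchishkin. We give an elementary proof of their theorem that assumes the existence of no $p$-adic $L$-function and avoids the theory of admissible distributions. Lagrange interpolation turns the modular symbols of a form of any weight into an explicit bounded sequence in the Iwasawa algebra that sees all critical integers at once. Weierstrass division and compactness then produce the $p$-adic $L$-functions, already decomposed into their mixed plus and minus parts.
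\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper revisits the main theorem of the article \cite{HL} of Harron and Lei. Let $f$ be a CM newform of weight $k\geq2$ with $p$-adic Galois representation $V_f$, and put $V_m=\Sym^mV_f\otimes(\det V_f)^{-\lfloor m/2\rfloor}$. Conjectures of Panchishkin \cite[Conjecture 6.2]{Pa} and Dabrowski \cite[Conjecture 1]{Da11} predict that the critical values of $V_m$ are interpolated by power series whose growth is the gap between its Newton and Hodge polygons. The $L$-function of $V_m$ is a product of $L$-functions of newforms and at most one Dirichlet character. This was exploited by Dabrowski \cite{Da93}, by Harron \cite{Ha} at ordinary primes, and by Lei \cite{Le} for $m=2$ at inert primes. For inert $p$ and all $m$, Harron and Lei obtained $2^{\lceil m/2\rceil}$ power series with the predicted values and growth \cite[Theorem 6.2]{HL}. They also expressed these in terms of mixed plus and minus $p$-adic $L$-functions \cite[Corollary 6.9]{HL}.

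The $p$-adic difficulty in their proof lies in the results it imports for the factors. The principal one is the theorem of Amice--V\'elu and Vi\v sik \cite{AV,Vi,MTT}. There one $p$-stabilises the newform, builds a distribution on locally polynomial functions, proves admissibility estimates, extends the distribution to locally analytic functions, and converts it into a power series. Pollack \cite{Po} reaches the plus and minus functions afterwards, by dividing one unbounded series by another and comparing orders of growth. In weight $2$ the bounded functions can be read off from Mazur--Tate elements, an idea found in Kurihara \cite{Ku}, Pollack \cite[Proposition 6.18]{Po} and Sprung \cite{Sp}; see \cite{Ga} for the corresponding congruence in higher weight. The obstacle to a construction in higher weight is that each critical integer has its own Mazur--Tate element. In the works closest to ours, Corpuz--Lei \cite{CL} and Gajek-Leonard--Lei \cite{GL} glue these elements by the Chinese remainder theorem. They control the resulting denominators by congruences between the twists and a norm estimate going back to Perrin-Riou (\cite[\S1.2]{PR}, \cite[\S2.1]{BL}). The signed functions of \cite{GL} allow $a_p\neq0$, but require weight at most $p+1$, which the factors of $V_m$ exceed for large $m$.

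Our observation is that no gluing is needed. A linear form on polynomials of degree less than $w$ is a combination of the evaluations at $0,1,\dots,w-1$. For a newform of weight $w+1$, we may therefore replace the modular symbol attached to the class $a$ modulo $p^\nu$ by point masses at
\[
a,\quad a+p^\nu,\quad\dots,\quad a+(w-1)p^\nu.
\]
This costs a denominator $(w-1)!$, whatever $\nu$ is. The result is a single group ring element $\Theta_\nu$, given by \eqref{eq:Theta}, that interpolates at all critical integers. We know of no earlier use of this formula. Once it is available, the weight $2$ idea works in every weight, and the proof consists of a Gauss sum computation, Weierstrass division, compactness, and an upper bound for one explicit infinite product. It needs no $p$-stabilisation, distribution relation, congruence between twists, extension theorem, or division of unbounded series. From the theory of modular forms we quote only the modularity of theta series and the rationality of periods.

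Section~\ref{sec:notation} fixes notation and states these two classical results. Section~\ref{sec:sym} proves the factorisation of the complex $L$-function, a step we share with \cite{HL}. Section~\ref{sec:pm} contains the construction. For completeness it ends with the usual short treatment of the Dirichlet factor. In Section~\ref{sec:adm} we deduce the theorem of Harron and Lei (Theorem~\ref{thm:main}) and their decomposition (Corollary~\ref{cor:mixed}). We do not reprove the results on Selmer groups and $L$-invariants in \cite{HL} and its sequel \cite{HP}, which rest on quite different inputs. They apply to the functions constructed here, since these coincide with those of \cite{HL}.

\section{Notation and conventions}\label{sec:notation}

\subsection{Characters}
Fix an odd prime $p$ and embeddings of $\overline\QQ$ in $\CC$ and $\CC_p$. Let $G_\infty=\Gal(\QQ(\mu_{p^\infty})/\QQ)$, with cyclotomic character $\chi:G_\infty\cong\Zp^\times$, and write $[x]=\chi^{-1}(x)$. Let $\Delta$ be the torsion subgroup of $G_\infty$, let $u$ be a topological generator of $1+p\Zp$, and put $\gamma_0=[u]$.

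The letter $\theta$ always denotes a primitive Dirichlet character of conductor $p^n$ with $n\geq0$. Thus $\theta(p)$ is $1$ if $n=0$ and $0$ otherwise. For $j\in\ZZ$, the character $\theta\chi^j$ of $G_\infty$ sends $[x]$ to $\theta(x)x^j$. The Gauss sum of a character $\xi$ of conductor $M$ is $\tau(\xi)=\sum_{a\bmod M}\xi(a)\exp(2\pi\ii a/M)$.

\subsection{Iwasawa algebras and power series}
For a finite extension $E/\QQ_p$, put
\[
\Lambda=\OO_E[[G_\infty]]=\OO_E[\Delta][[X]],\qquad X=\gamma_0-1,\qquad\Lambda_E=\Lambda[1/p].
\]
The ring $\Lambda$ is a product of copies of $\OO_E[[X]]$, one for each character of $\Delta$. It is compact under coefficientwise convergence, and evaluation $F\mapsto\lambda(F)$ at a continuous character $\lambda:G_\infty\to\CC_p^\times$ is continuous on it. We write $\iota$ for the involution $[x]\mapsto[x^{-1}]$.

For $h\geq0$, let $\HH_{h,E}$ be the space of series $\sum c_dX^d\in E[\Delta][[X]]$ with $|c_d|=O(d^h)$, where $E[\Delta]$ has the maximum norm and $|p|=p^{-1}$. On series convergent for $|X|<1$, the substitution $[x]\mapsto x^\delta[x]$ defines, for $\delta\in\ZZ$, a ring automorphism $\Tw_\delta$. It preserves $\Lambda$, and $\lambda(\Tw_\delta F)=\lambda\chi^\delta(F)$.

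\subsection{Modular forms and their periods}
Let $K$ be an imaginary quadratic field, with quadratic character $\epsilon_K$. A Hecke character $\Psi$ of $K$ has type $(w,0)$ if $\Psi(z\OO_K)=z^w$ for $z\equiv1$ modulo its conductor. Hecke characters are taken to be primitive, and newforms to be normalised and cuspidal.

\begin{theorem}[{Hecke, Shimura; see \cite[Theorem 4.8.2]{Mi}}]\label{thm:hecke}
If $\Psi$ has type $(w,0)$ with $w\geq1$, there is a newform $g$ of weight $w+1$ with $L(g,s)=L(\Psi,s)$.
\end{theorem}

For any newform $g$ of weight $w+1\geq2$, any $x\in\QQ$ and any $P\in\QQ[z]$ of degree less than $w$, put
\[
I(x,P)=\int_x^{\ii\infty}g(z)P(z)\,dz.
\]

\begin{theorem}[{\cite{Ma,Sh}; see also \cite[Proposition 5.11]{PP}}]\label{thm:periods}
There exist $\Omega_g^\pm\in\CC^\times$ such that all the numbers
\[
\phi^\pm(x,P)=\frac{I(x,P(z))\mp I(-x,P(-z))}{2\,\Omega_g^\pm}
\]
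lie in the coefficient field of $g$.
\end{theorem}

Fix such periods and put $\phi=\phi^++\phi^-$. For $1\leq j\leq w$, define, as in \cite{HL},
\[
\Omega_g(\theta,j)=\frac{\tau(\theta^{-1})(-2\pi\ii)^j\,\Omega_g^{\sigma}}{(j-1)!},\qquad\sigma=\theta(-1)(-1)^j.
\]

\section{The symmetric powers of a CM form}\label{sec:sym}

Let $f$ be the newform of weight $k\geq2$ and Nebentypus $\epsilon$ attached to a Hecke character $\psi$ of $K$ of type $(k-1,0)$. Assume that $p$ is inert in $K$ and prime to the level of $f$. Then $V_f=\Ind_K^\QQ\psi$, and we normalise $L$-functions so that $L(V_f,s)=L(f,s)$. Choose $\alpha$ with
\[
\alpha^2=\psi(p\OO_K)=-\epsilon(p)p^{k-1}.
\]
Fix $m\geq2$ and put $r=\lfloor m/2\rfloor$, $\wt r=\lceil m/2\rceil$ and $V_m=\Sym^mV_f\otimes(\det V_f)^{-r}$. Let $E$ contain the values of $\psi$ on the finite ideles and, if $m$ is odd, also $\alpha$. For $0\leq i<\wt r$, set
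\[
w_i=(m-2i)(k-1),\qquad\delta_i=(r-i)(k-1),\qquad\beta_i=\alpha^{m-2r}p^{\delta_i}.
\]
Note that $\ord_p\beta_i=w_i/2$. If $m$ is even, put $\eta=\epsilon_K^r$. \emph{If $m$ is odd, every factor involving $\eta$ in a formula for $V_m$ is to be omitted.}

\begin{proposition}\label{prop:factor}
For $0\leq i<\wt r$ there is a newform $f_i$ of weight $w_i+1$, with coefficients in $E$ and Euler factor $(1-\beta_i^2p^{-2s})^{-1}$ at $p$, such that for all $\theta$
\[
L(V_m,\theta^{-1},s)=L(\eta\theta^{-1},s)\prod_{i=0}^{\wt r-1}L(f_i,\theta^{-1},s+\delta_i).
\]
\end{proposition}

\begin{proof}
Take a basis $x,y$ of $V_f$ that is interchanged by complex conjugation, and on which $G_K$ acts by $\psi$ and its conjugate $\psi'$. The determinant is $\psi\psi'$ on $G_K$ and $-1$ at complex conjugation. In $V_m$, the group $G_K$ therefore acts on $x^{m-i}y^i$ by $\psi^{m-i-r}(\psi')^{i-r}$. For $i<\wt r$, the vectors $x^{m-i}y^i$ and $x^iy^{m-i}$ span the representation induced from this character. For even $m$, the remaining vector $x^ry^r$ spans $\eta$.

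The Hecke character $\psi_i=\psi^{m-i-r}(\psi')^{i-r}N_{K/\QQ}^{\delta_i}$ has type $(w_i,0)$, is unramified at $p$, and sends $p\OO_K$ to $\beta_i^2$. Let $f_i$ be the newform given by Theorem~\ref{thm:hecke}. The formula follows because $L$-functions are compatible with direct sums and induction.
\end{proof}

Let $d^\pm$ be the multiplicity of the eigenvalue $\pm1$ of complex conjugation on $V_m$. Each induced summand contributes $1$ to both, so $\{d^+,d^-\}=\{\wt r,r+1\}$. Hence
\begin{equation}\label{eq:h}
h:=\frac12\sum_{i=0}^{\wt r-1}w_i=(k-1)\frac{\wt r(r+1)}2=(k-1)\frac{d^+d^-}2.
\end{equation}
The pairs at which we must interpolate are the critical twists of $V_m$, namely
\[
C_m=\begin{cases}
\{(\theta,j):2-k\leq j\leq k-1,\ \theta(-1)(-1)^j=\sgn(j-\tfrac12)(-1)^r\}&m\text{ even},\\
\{(\theta,j):1\leq j\leq k-1\}&m\text{ odd}.
\end{cases}
\]
For even $m$ we have $w_i=2\delta_i$ and $\delta_i\geq k-1$. For odd $m$ we have $w_i=2\delta_i+k-1$ and $\delta_i\geq0$. In both cases
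\begin{equation}\label{eq:range}
1\leq j+\delta_i\leq w_i\qquad\text{for all }(\theta,j)\in C_m.
\end{equation}

\section{Plus and minus \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:pm}

\subsection{Half-logarithms}
Let $\Phi_c$ be the $p^c$th cyclotomic polynomial. By a \emph{half-logarithm} we mean a product $\prod_c\Phi_c(v\gamma_0)/p$, where $v\in1+p\Zp$ and $c$ runs over the positive integers of one parity. Twists of half-logarithms are half-logarithms. Pollack's logarithms, normalised as in \cite{HL}, are
\[
\log_w^\pm=\prod_{j=1}^w\ \prod_{\substack{c\geq1\\(-1)^c=\pm1}}\frac{\Phi_c(u^{-j}\gamma_0)}p.
\]
We need only the upper bound in Pollack's determination of their growth.

\begin{lemma}\label{lem:log}
Half-logarithms converge uniformly on each disc $|X|\leq\rho<1$. The product of $W$ half-logarithms and an element of $\Lambda_E$ lies in $\HH_{W/2,E}$.
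\end{lemma}

\begin{proof}
For an integer $t\geq0$, use the submultiplicative norm $\|\sum c_dX^d\|_t=\sup_d|c_d|\,p^{-d/p^t}$. Put $Z_c=(v\gamma_0)^{p^c}-1\in\Zp[X]$. Then
\[
Z_t\equiv X^{p^t}\pmod p,\qquad\Phi_c(v\gamma_0)\equiv p\pmod{Z_{c-1}},\qquad Z_c=\Phi_c(v\gamma_0)Z_{c-1}.
\]
The first relation gives $\|Z_t\|_t\leq p^{-1}$. By induction, the other two give
\[
\|\Phi_c(v\gamma_0)-p\|_t\leq\|Z_{c-1}\|_t\leq p^{t-c}\qquad(c>t).
\]
So the factors $\Phi_c(v\gamma_0)/p$ with $c>t$ have norm at most $1$ and tend to $1$, which proves convergence. A half-logarithm has at most $(t+1)/2$ other factors, each of norm at most $p$. A product $F=\sum c_dX^d$ as in the statement thus has $\|F\|_t=O(p^{tW/2})$. Taking the least $t$ with $p^t\geq d$, we get $|c_d|\leq p\|F\|_t=O(d^{W/2})$.
\end{proof}

\subsection{Lifting modular symbols to the group ring}
In this subsection and the next, $g=\sum b_lq^l$ is any newform of weight $w+1\geq2$ with coefficients in $E$ whose Euler factor at $p$ is $(1-\beta^2p^{-2s})^{-1}$, where $\beta\in E$ and $\ord_p\beta=w/2$. Thus $b_{p^c}$ is $\beta^c$ for even $c$ and $0$ for odd $c$.

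Let $P_0,\dots,P_{w-1}$ be the Lagrange polynomials for the nodes $0,\dots,w-1$. They satisfy $(w-1)!\,P_t\in\ZZ[z]$ and
\begin{equation}\label{eq:lagrange}
P=\sum_{t=0}^{w-1}P(t)P_t\qquad\text{whenever }\deg P<w.
\end{equation}

\begin{definition}
For $\nu\geq1$, let
\begin{equation}\label{eq:Theta}
\Theta_\nu=\sum_{\substack{0<a<p^\nu\\p\nmid a}}\ \sum_{t=0}^{w-1}\frac{\phi(-a/p^\nu,P_t)}{a+tp^\nu}\,[a+tp^\nu]\ \in E[G_\infty].
\end{equation}
\end{definition}

\begin{lemma}\label{lem:bounded}
There is an integer $C$ such that $\Theta_\nu\in p^{-C}\Lambda$ for all $\nu$.
\end{lemma}

\begin{proof}
We use Manin's continued fraction trick \cite{Ma}. The path from $x\in\QQ$ to $\ii\infty$ is a sum of $\SL_2(\ZZ)$-translates of the path from $0$ to $\ii\infty$. So for $P\in\ZZ[z]$ of degree less than $w$, the number $I(x,P)$ is a $\ZZ$-linear combination of the integrals
\[
\int_0^{\ii\infty}(g|_{w+1}A)(z)\,z^d\,dz,\qquad A\in\SL_2(\ZZ),\quad0\leq d<w.
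\]
There are finitely many of these, since $g$ is fixed by a subgroup of finite index. Hence the numbers $\phi(x,P_t)$ generate a finitely generated subgroup of $E$, and so are bounded. Finally, $a+tp^\nu$ is a $p$-adic unit.
\end{proof}

The interpolation factor we are aiming for is
\[
e(\beta;\theta,j)=\Big(\frac{p^j}\beta\Big)^n\Big(1+\theta(p)\frac\beta{p^j}\Big)\Big(1-\theta(p)\frac{p^{j-1}}\beta\Big).
\]
Write $e=e^++e^-$, where $e^+$ is even and $e^-$ is odd in $\beta$. If $n\geq1$, then $e^\pm$ is $(p^j/\beta)^n$ when $(-1)^n=\pm1$, and is $0$ otherwise. If $n=0$, then
\[
e^+=1-p^{-1},\qquad e^-=\beta p^{-j}-\beta^{-1}p^{j-1}.
\]

\begin{proposition}\label{prop:values}
Let $1\leq j\leq w$ and $\nu\geq\max(n,1)$, and let $\pm$ be the sign of $(-1)^\nu$. Then
\[
\theta\chi^j(\beta^{-\nu}\Theta_\nu)=e^\pm(\beta;\theta,j)\,\frac{L(g,\theta^{-1},j)}{\Omega_g(\theta,j)}.
\]
\end{proposition}

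\begin{proof}
We have $\theta(a+tp^\nu)=\theta(a)$. Applying \eqref{eq:lagrange} to $(a+p^\nu z)^{j-1}$ therefore gives
\[
\theta\chi^j(\Theta_\nu)=\sum_a\theta(a)\,\phi\big(-a/p^\nu,(a+p^\nu z)^{j-1}\big).
\]
The rest is Birch's classical computation (compare \cite[\S8]{MTT}), with $\theta$ allowed to be imprimitive modulo $p^\nu$. The integral
\[
J(a):=I\big(-a/p^\nu,(a+p^\nu z)^{j-1}\big)=p^{\nu(j-1)}\int_0^{\ii\infty}g(z-a/p^\nu)\,z^{j-1}\,dz
\]
depends only on $a$ modulo $p^\nu$. The values of $\phi^\pm$ at the same arguments are $(J(a)\pm(-1)^jJ(-a))/2\Omega_g^\pm$. On summing against $\theta(a)$, only the sign $\sigma=\theta(-1)(-1)^j$ survives, so
\begin{equation}\label{eq:mellin}
\theta\chi^j(\Theta_\nu)=\frac1{\Omega_g^\sigma}\sum_a\theta(a)J(a)=\frac{(j-1)!}{(-2\pi\ii)^j\,\Omega_g^\sigma}\;p^{\nu(j-1)}D(j).
\end{equation}
Here $D(s)$ is the continuation, given by the Mellin transform, of
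\[
\sum_{l\geq1}b_lG(l)l^{-s},\qquad G(l)=\sum_{a\in(\ZZ/p^\nu\ZZ)^\times}\theta(a)\exp(-2\pi\ii al/p^\nu).
\]

Suppose $n\geq1$. Then $G(l)=0$ unless $l=p^{\nu-n}l'$ with $p\nmid l'$, in which case
\[
G(l)=p^{\nu-n}\theta^{-1}(-l')\tau(\theta)=p^\nu\theta^{-1}(l')/\tau(\theta^{-1}).
\]
Since $b_l=b_{p^{\nu-n}}b_{l'}$, we get
\[
p^{\nu(j-1)}D(j)=p^{nj}\,b_{p^{\nu-n}}\,L(g,\theta^{-1},j)/\tau(\theta^{-1}).
\]
As $p^{nj}b_{p^{\nu-n}}=\beta^\nu e^\pm$, the claim follows from \eqref{eq:mellin}.

Suppose $n=0$. Then $G(l)=p^\nu\mathbf 1_{p^\nu\mid l}-p^{\nu-1}\mathbf 1_{p^{\nu-1}\mid l}$. The Euler factor at $p$ shows that
\[
\sum_{p^c\mid l}b_ll^{-s}=(\beta p^{-s})^{2\lceil c/2\rceil}L(g,s).
\]
Hence $p^{\nu(j-1)}D(j)$ equals $\beta^\nu(1-p^{-1})L(g,j)$ for even $\nu$, and $\beta^\nu(\beta p^{-j}-\beta^{-1}p^{j-1})L(g,j)$ for odd $\nu$. Again \eqref{eq:mellin} gives the claim.
\end{proof}

\subsection{The \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions} of a newform}
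We now obtain Pollack's theorem, and with it the case of the Amice--V\'elu--Vi\v sik theorem that we need.

\begin{theorem}\label{thm:newform}
There exist $L_g^+,L_g^-\in\Lambda_E$ such that, for all $\theta$ and all $1\leq j\leq w$,
\[
\theta\chi^j(\log_w^+L_g^+)=e^+(\beta;\theta,j)\frac{L(g,\theta^{-1},j)}{\Omega_g(\theta,j)},\qquad
\theta\chi^j(\beta\log_w^-L_g^-)=e^-(\beta;\theta,j)\frac{L(g,\theta^{-1},j)}{\Omega_g(\theta,j)}.
\]
Consequently $L_{g,\pm\beta}:=\log_w^+L_g^+\pm\beta\log_w^-L_g^-$ satisfies
\begin{equation}\label{eq:newform}
\theta\chi^j(L_{g,\pm\beta})=e(\pm\beta;\theta,j)\frac{L(g,\theta^{-1},j)}{\Omega_g(\theta,j)}.
\end{equation}
\end{theorem}

\begin{proof}
Consider
\[
Q_\nu=\prod_{j=1}^w\ \prod_{\substack{1\leq c<\nu\\c\equiv\nu\ (2)}}\Phi_c(u^{-j}\gamma_0),\qquad\ell_\nu=p^{-w\lfloor(\nu-1)/2\rfloor}Q_\nu.
\]
The $\ell_\nu$ are the partial products of $\log_w^+$ for even $\nu$, and of $\log_w^-$ for odd $\nu$.

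Up to a unit, $Q_\nu$ is a distinguished polynomial in $X$. Its roots are the numbers $\zeta u^j-1$, with $j,c$ as in the product and $\zeta$ of order $p^c$. They are simple because $u$ is not a root of unity. Any character of $G_\infty$ sending $\gamma_0$ to $\zeta u^j$ has the form $\theta\chi^j$ with $n=c+1$. Then $1\leq n\leq\nu$ and $n\not\equiv\nu\pmod2$, so this character kills $\Theta_\nu$ by Proposition~\ref{prop:values}. Weierstrass division in each factor $\OO_E[[X]]$ of $\Lambda$, together with Lemma~\ref{lem:bounded}, now gives $\Theta_\nu\in p^{-C}Q_\nu\Lambda$. Since $\ord_p\beta=w/2$, it follows that
\begin{equation}\label{eq:divide}
\beta^{-\nu}\Theta_\nu=\ell_\nu M_\nu\qquad\text{with }M_\nu\in p^{-C-w}\Lambda.
\end{equation}

The set $p^{-C-w}\Lambda$ is compact. Let $L_g^+$ be the limit of a subsequence of the $M_\nu$ with $\nu$ even, and $\beta L_g^-$ the limit of a subsequence with $\nu$ odd. Evaluate \eqref{eq:divide} at $\theta\chi^j$ and let $\nu\to\infty$ along either subsequence. By Proposition~\ref{prop:values}, the left side is eventually equal to the asserted value.
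\end{proof}

\begin{remark}\label{rem:unique}
On each factor of $\Lambda_E$, the theorem prescribes $L_g^\pm$ at infinitely many points, so these elements are unique. They therefore agree with Pollack's functions as normalised in \cite{HL}, and the $L_{g,\pm\beta}$ agree with those of Amice--V\'elu and Vi\v sik.
\end{remark}

\subsection{The Dirichlet factor}
Let $\eta$ be the trivial character or $\epsilon_K$, and let $N_\eta$ be its conductor. For pairs $(\theta,j)$ with
\begin{equation}\label{eq:parity}
\theta(-1)(-1)^j=\sgn(j-\tfrac12)\,\eta(-1),
\end{equation}
put
\begin{align*}
e_\eta(\theta,j)&=\big(p^j/\eta(p)\big)^n\big(1-\eta(p)\theta(p)p^{\max(j-1,-j)}\big),\\
\Omega_\eta(\theta,j)&=\begin{cases}
\dfrac{\tau(\eta)\tau(\theta^{-1})(-2\pi\ii)^j}{2\,(j-1)!\,\theta(N_\eta)N_\eta^j}&j\geq1,\\[2ex]
\big(p^j/\eta(p)\big)^n&j\leq0.
\end{cases}
\end{align*}
The next result is due to Kubota--Leopoldt and Iwasawa. The proof is the standard one by rational functions; see for example \cite{RW}.

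\begin{proposition}\label{prop:KL}
There is an element $L_\eta$ of the total ring of fractions of $\Lambda$ with
\[
\theta\chi^j(L_\eta)=e_\eta(\theta,j)\frac{L(\eta\theta^{-1},j)}{\Omega_\eta(\theta,j)}
\]
whenever \eqref{eq:parity} holds. If $\eta\neq1$ then $L_\eta\in\Lambda$, and if $\eta=1$ then $(\gamma_0-1)(\gamma_0-u)L_\eta\in\Lambda$.
\end{proposition}

\begin{proof}
If $\eta\neq1$, let $M=N_\eta$ and $\kappa=\eta$. If $\eta=1$, let $M=1+p$ and $\kappa(l)=1-M\mathbf 1_{M\mid l}$. In both cases $\kappa$ has period $M$ and mean zero, and $p\nmid M$. Hence
\[
R(T)=\sum_{l\geq1}\kappa(l)T^l\in(1+T+\dots+T^{M-1})^{-1}\ZZ[T]\subset\Zp[[T-1]],
\]
so $R(T)=\int T^x\,d\mu(x)$ for a $\Zp$-valued measure $\mu$ on $\Zp$. For $\zeta\in\mu_{p^\infty}$ and $d\geq0$, we have $\int\zeta^xx^d\,d\mu=((T\partial_T)^dR)(\zeta)$. Integration by parts shows that this is also the value at $s=-d$ of
\[
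\sum_{l\geq1}\kappa(l)\zeta^ll^{-s}=\frac1{\Gamma(s)}\int_0^\infty R(\zeta\exp(-y))\,y^{s-1}\,dy.
\]
Restrict $\mu$ to $\Zp^\times$, divide by $1-M[M]$ if $\eta=1$, and call the result $Z$. The function $\theta\cdot\mathbf 1_{\Zp^\times}$ is a linear combination of the functions $\zeta^x$, so
\[
\theta\chi^d(Z)=\big(1-\eta(p)\theta(p)p^d\big)L(\eta\theta,-d)\qquad(d\geq0).
\]
Now put
\[
L_\eta=\frac{1-\eta(-1)[-1]}2\,Z^\iota+\frac{1+\eta(-1)[-1]}2\,\Tw_{-1}Z.
\]
Under \eqref{eq:parity}, the idempotents select the first term for $j\leq0$ and the second for $j\geq1$. When $\eta=1$, the denominators of the two terms are, up to units, $\gamma_0-u$ and $\gamma_0-1$, and these do not vanish at $\theta\chi^j$ in the respective ranges. The interpolation formula is immediate for $j\leq0$. For $j\geq1$, it follows from the functional equation
\[
L(\eta\theta,1-j)=\frac{2\,(j-1)!\,(N_\eta p^n)^j}{\tau(\eta\theta^{-1})(-2\pi\ii)^j}\,L(\eta\theta^{-1},j)
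\]
and the identity $\tau(\eta\theta^{-1})=\eta(p)^n\theta^{-1}(N_\eta)\tau(\eta)\tau(\theta^{-1})$.
\end{proof}

\section{The admissible \texorpdfstring{$p$-adic $L$-functions of $V_m$}{p-adic L-functions of Vm}}\label{sec:adm}

\subsection{Definition, interpolation and growth}
We return to the setting of Section~\ref{sec:sym}. Let $\mathfrak S$ be the set of the $2^{\wt r}$ sequences of signs $\fs=(\fs_0,\dots,\fs_{\wt r-1})$. By Proposition~\ref{prop:factor}, Theorem~\ref{thm:newform} applies to each pair $(f_i,\beta_i)$.

\begin{definition}\label{def:main}
For $\fs\in\mathfrak S$ and $(\theta,j)\in C_m$, let
\begin{align*}
L_{V_m,\fs}&=L_\eta\prod_{i=0}^{\wt r-1}\Tw_{\delta_i}\!\big(\log_{w_i}^+L_{f_i}^++\fs_i\beta_i\log_{w_i}^-L_{f_i}^-\big),\\
e_{m,\fs}(\theta,j)&=e_\eta(\theta,j)\prod_{i=0}^{\wt r-1}e(\fs_i\beta_i;\theta,j+\delta_i)
=e_\eta(\theta,j)\prod_{i=0}^{\wt r-1}e(\fs_i\alpha^{m-2r};\theta,j),\\
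\Omega_m(\theta,j)&=\Omega_\eta(\theta,j)\prod_{i=0}^{\wt r-1}\Omega_{f_i}(\theta,j+\delta_i).
\end{align*}
\end{definition}

\begin{theorem}[{Harron--Lei \cite[Theorem 6.2]{HL}}]\label{thm:main}
For all $\fs\in\mathfrak S$ and $(\theta,j)\in C_m$,
\[
\theta\chi^j(L_{V_m,\fs})=e_{m,\fs}(\theta,j)\,\frac{L(V_m,\theta^{-1},j)}{\Omega_m(\theta,j)}.
\]
Let $h=(k-1)d^+d^-/2$. If $4\nmid m$, then $L_{V_m,\fs}\in\HH_{h,E}$. If $4\mid m$, then
\[
(\gamma_0-1)(\gamma_0-\chi(\gamma_0))L_{V_m,\fs}\in\HH_{h,E}.
\]
\end{theorem}

\begin{remark}
Three details matter when comparing with the arXiv text of \cite{HL}. Our $e_{m,\fs}$ is the product by which it is defined there; the expanded expression printed after that product omits the factor $\prod_ip^{n(j+\delta_i)}$. In $\Omega_\eta$, that text has $\theta(N_\eta)^{-1}$ where the functional equation requires $\theta(N_\eta)$. Finally, for odd $m$ we make explicit, as \cite{HP} does, that $E$ contains $\alpha$.
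\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The value of the $i$th factor at $\theta\chi^j$ is $\theta\chi^{j+\delta_i}(L_{f_i,\fs_i\beta_i})$. By \eqref{eq:range}, it is given by \eqref{eq:newform}. For even $m$, the parity condition defining $C_m$ is \eqref{eq:parity}, so Proposition~\ref{prop:KL} evaluates $L_\eta$. By Proposition~\ref{prop:factor}, the product of these values is the asserted one.

On expanding the product over $i$, each term is an element of $\Lambda_E$ times $\sum_iw_i$ half-logarithms. It lies in $\HH_{h,E}$ by Lemma~\ref{lem:log} and \eqref{eq:h}. The factor $L_\eta$ lies in $\Lambda$ unless $\eta=1$, that is, unless $4\mid m$. In that case Proposition~\ref{prop:KL} gives the stated denominator.
\end{proof}

\subsection{The growth predicted by Dabrowski and Panchishkin}
The conjectured order of growth is $\max_\pm\big(P_N(d^\pm)-P_H(d^\pm)\big)$, where $P_N$ and $P_H$ are the Newton and Hodge polygons of $V_m$. By Proposition~\ref{prop:factor}, every Newton slope is $(m/2-r)(k-1)$. The Hodge slopes are $(i-r)(k-1)$ for $0\leq i\leq m$. Therefore
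\[
P_N(d)-P_H(d)=\frac{k-1}2\sum_{i=0}^{d-1}(m-2i).
\]
This equals $h$ for both $d=\wt r$ and $d=r+1$, so Theorem~\ref{thm:main} gives the conjectured growth.

\subsection{The mixed plus and minus decomposition}
Put $\mathcal L_i^+=\log_{w_i}^+$ and $\mathcal L_i^-=\beta_i\log_{w_i}^-$. For $\ft\in\mathfrak S$, let
\[
\ell_{V_m}^{\ft}=\prod_{i=0}^{\wt r-1}\Tw_{\delta_i}\mathcal L_i^{\ft_i},\qquad
L_{V_m}^{\ft}=L_\eta\prod_{i=0}^{\wt r-1}\Tw_{\delta_i}L_{f_i}^{\ft_i}.
\]
Apart from the denominator of $L_\eta$ when $4\mid m$, the mixed functions $L_{V_m}^\ft$ lie in $\Lambda_E$.

\begin{corollary}[{compare \cite[Corollary 6.9 and Theorem 4.11]{HL}}]\label{cor:mixed}
For all $\fs\in\mathfrak S$,
\[
L_{V_m,\fs}=\sum_{\ft\in\mathfrak S}(-1)^{\#\{i\,:\,\fs_i=\ft_i=-\}}\,\ell_{V_m}^\ft L_{V_m}^\ft.
\]
For all $\ft\in\mathfrak S$ and $(\theta,j)\in C_m$,
\[
\theta\chi^j\big(\ell_{V_m}^\ft L_{V_m}^\ft\big)=e_\eta(\theta,j)\Bigg(\prod_{i=0}^{\wt r-1}e^{\ft_i}(\alpha^{m-2r};\theta,j)\Bigg)\frac{L(V_m,\theta^{-1},j)}{\Omega_m(\theta,j)}.
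\]
\end{corollary}

\begin{proof}
The first identity is the product in Definition~\ref{def:main}, multiplied out. The second follows as in Theorem~\ref{thm:main}, using the first two formulas of Theorem~\ref{thm:newform} in place of \eqref{eq:newform}.
\end{proof}

\end{document}
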